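\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\BZ}{\overset{....}{B}}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$}

\begin{document}

\title{Discrete Decreasing Minimization:\\
A View from the Minimum Norm Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider decreasing minimization on an integral base-polyhedron,
in real and in integer variables.
Frank and Murota determined how the two problems are related.
The canonical partition arises from the principal partition
by merging the members whose critical values round up to the same integer.
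Every decreasingly minimal integral element is a rounding of the minimum norm point,
and the minimum norm point is a convex combination of such elements.
Their proof builds on the structure theories of both problems.

The objective of this paper is to give a short proof that needs neither theory.
One identity expresses the duality gap for the total excess of a vector
over a threshold as a sum of nonnegative terms.
The level sets of the minimum norm point close this gap,
and the three statements are derived from the conditions for equality.
Supermodularity is used only to show that tight sets are closed under union and intersection.
The same argument yields the characterization by 1-tightening steps,
the min-max formula for the square-sum,
and the matroid formed by the decreasingly minimal elements.
\end{abstract}

{\bf Keywords}: \
base-polyhedra, canonical partition, decreasing minimization,
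minimum norm point, principal partition, proximity.

\tableofcontents

\section{Introduction}
\label{SCintro}

Decreasing minimization asks for a member of a given set of vectors
whose components, sorted from the largest to the smallest,
form a lexicographically minimal sequence.
Such a member is called dec-min.
For a base-polyhedron $B$ the problem was solved by Fujishige \cite{Fuj80}.
The solution is the minimum norm point of $B$,
and its structure is described by the principal partition.
For the integral members of an integral base-polyhedron it was solved by
Frank and Murota \cite{FM1,FMA}.
Here the solution need not be unique,
and the solutions are described by the canonical partition.

The main new result of Part~II of their work \cite{FM2},
which later became the subject of \cite{FMRZ},
connects the two problems. It consists of the following statements:
\begin{itemize}
\setlength{\itemsep}{0pt}
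\item
The canonical partition is obtained from the principal partition
by rounding up the critical values,
\item
Every dec-min integral element lies between the floor and the ceiling
of the minimum norm point,
\item
The minimum norm point is a convex combination of dec-min integral elements.
\end{itemize}
In \cite{FM2} the two partitions are compared first.
The other two statements are then obtained by combining this comparison with
Fujishige's theorem and with the structure theorems of \cite{FM1}.

We prove all three statements, in their original generality, from the definitions.
The proof is organized around the total excess $\sum_{s}(y(s)-a)^{+}$
of a vector $y$ over a threshold $a$.
The minimum norm point minimizes it for every $a$,
with its own level sets as dual certificates.
The members of $B$ that minimize it for every \emph{integer} $a$
turn out to form an integral polytope,
whose integral points are the dec-min elements.
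Hence the two problems share their certificates,
and the proximity theorem is a complementary slackness condition.
The individual devices are classical.
Our contribution is this way of combining them,
which makes a separate theory of the discrete problem unnecessary.

Section~\ref{SCmain} contains the statements and their complete proofs.
In Section~\ref{SCconseq}, which is not needed for these proofs,
we obtain several other results of \cite{FM1,FM2} as consequences.
The Fenchel-type formulas of \cite{FM2} for general separable convex functions
are a separate topic and are not treated.
Appendix~\ref{SCsurvey} records the origin of the ideas we use
and compares the argument with earlier ones.
Statement numbers of \cite{FM2} refer to its version of June 2020.

\subsection{Definition and notation}
\label{SCdef}

Let $S$ be a finite nonempty set.
For $y\in\RR^{S}$ and $X\subseteq S$ we put $\widetilde y(X)=\sum_{s\in X}y(s)$.
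The characteristic vector of $X$ is $\chi_{X}$, and $\chi_{s}$ stands for $\chi_{\{s\}}$.
We abbreviate $\{s\in S: y(s)>a\}$ to $\{y>a\}$,
and use $\{y\geq a\}$ and $\{y=a\}$ in the same way.
Floors and ceilings of vectors are taken componentwise,
and $c^{+}=\max\{c,0\}$.

\subsection*{Decreasing minimality}

Write $y{\downarrow}$ for the list of the components of $y$ in decreasing order.
Vectors $y$ and $z$ are {\bf value-equivalent} if $y{\downarrow}=z{\downarrow}$,
and $y$ is {\bf decreasingly smaller} than $z$
if $y{\downarrow}$ strictly precedes $z{\downarrow}$ lexicographically.
A member of a set is {\bf dec-min} if no other member is decreasingly smaller.
For $a\in\RR$, the {\bf total $a$-excess} of $y$ is
\[
 E_{a}(y)=\sum_{s\in S}(y(s)-a)^{+}.
\]

\subsection*{Base-polyhedra}

Let $p:2^{S}\to\ZZ\cup\{-\infty\}$ satisfy $p(\emptyset)=0$ and $p(S)>-\infty$,
and be supermodular, that is,
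$p(X)+p(Y)\leq p(X\cap Y)+p(X\cup Y)$ for all $X,Y\subseteq S$.
It defines the {\bf base-polyhedron}
\[
 B=\{y\in\RR^{S}:\ \widetilde y(S)=p(S),\ \
 \widetilde y(X)\geq p(X)\ \mbox{ for all } X\subseteq S\},
\]
which may be unbounded and is well known to be nonempty.%
\footnote{Take any $y$ with $\widetilde y\geq p$ and lower its components,
one after another, as far as $\widetilde y\geq p$ permits.
Then each element lies in a set $X$ with $\widetilde y(X)=p(X)$.
By \eqref{uncross}, the union $S$ of these sets also satisfies this equation.}
We put $\BZ=B\cap\ZZ^{S}$.
A set $X$ is {\bf $y$-tight} if $\widetilde y(X)=p(X)$.
Being closed and convex, $B$ has a unique member minimizing $\sum_{s}y(s)^{2}$.
This is the {\bf minimum norm point}, and \emph{throughout the paper it is denoted by $x$}.

\subsection*{Principal and canonical partitions}

We use the definitions of \cite[Sections 6.2 and 6.3]{FM2}.
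That the objects below are well defined will also come out of our proof.

For $\lambda\in\RR$, let $L(\lambda)$ be the smallest maximizer of
$p(X)-\lambda|X|$ over $X\subseteq S$.
The numbers $\lambda$ for which there is more than one maximizer are the
{\bf critical values} $\lambda_{1}>\cdots>\lambda_{r}$.
Let $\hat S_{i}$ be the difference of the largest and the smallest maximizer for $\lambda_{i}$.
The sets $\hat S_{i}$ form the {\bf principal partition},
and the sets $\hat C_{i}=\hat S_{1}\cup\cdots\cup\hat S_{i}$ form the {\bf principal chain}.

The discrete objects are defined recursively.
Put $C_{0}=\emptyset$ and, as long as $C_{j-1}\neq S$, let
\begin{align}
 \beta_{j}&=\max\left\{\left\lceil\frac{p(X\cup C_{j-1})-p(C_{j-1})}{|X|}\right\rceil:\
 \emptyset\neq X\subseteq S-C_{j-1}\right\},
 \label{betadef}\\
 S_{j}&=\mbox{the smallest $X\subseteq S-C_{j-1}$ maximizing }\
 p(X\cup C_{j-1})-(\beta_{j}-1)|X|,
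 \label{Sdef}
\end{align}
and $C_{j}=C_{j-1}\cup S_{j}$.
The recursion ends with $C_{q}=S$.
The $\beta_{j}$ are the {\bf essential values},
the $S_{j}$ form the {\bf canonical partition},
and the $C_{j}$ form the {\bf canonical chain}.

\section{Relation between the continuous and discrete cases}
\label{SCmain}

In this section we prove the following three theorems of Frank and Murota.

\begin{theorem}[{\cite[Theorem 6.5, Propositions 6.3 and 6.4]{FM2}}]
\label{THpart}
\quad

\noindent{\rm (1)}
An integer $\beta$ is an essential value precisely when
$\beta-1<\lambda\leq\beta$ for some critical value $\lambda$.
The sequence $\beta_{1},\ldots,\beta_{q}$ lists the distinct numbers among
$\lceil\lambda_{1}\rceil,\ldots,\lceil\lambda_{r}\rceil$ in decreasing order.

\noindent{\rm (2)}
With $I(j)=\{i:\lceil\lambda_{i}\rceil=\beta_{j}\}$, we have
$S_{j}=\bigcup_{i\in I(j)}\hat S_{i}$ and $C_{j}=\hat C_{\max I(j)}$.

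\noindent{\rm (3)}
We have $L(\beta_{j})=C_{j-1}$ and $L(\beta_{j}-1)=C_{j}$.
For every integer $\beta$ we have $L(\beta)\subseteq L(\beta-1)$,
with strict inclusion precisely when $\beta$ is an essential value.
\end{theorem}

\begin{theorem}[Proximity {\cite[Theorem 6.6]{FM2}}]
\label{THprox}
If $m$ is any dec-min element of $\BZ$, then
$\lfloor x\rfloor\leq m\leq\lceil x\rceil$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.7]{FM2}}]
\label{THconv}
The point $x$ lies in the convex hull of the dec-min elements of $\BZ$.
\end{theorem}

\subsection{Total excess and the minimum norm point}
\label{SCexcess}

We start with a standard lemma, whose proof is our only use of supermodularity.

\begin{lemma}
\label{LMtight}
Let $y\in B$.
The $y$-tight sets are closed under union and intersection,
so each $t\in S$ lies in a smallest $y$-tight set $T_{y}(t)$.
If $s\in T_{y}(t)$, then $y+\varepsilon(\chi_{s}-\chi_{t})\in B$
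for all small $\varepsilon>0$, and for $\varepsilon=1$ if $y$ is integral.
\end{lemma}
\begin{proof}
For $y$-tight sets $X$ and $Y$ we have
\begin{equation}\label{uncross}
 p(X)+p(Y)\leq p(X\cap Y)+p(X\cup Y)
 \leq\widetilde y(X\cap Y)+\widetilde y(X\cup Y)=p(X)+p(Y),
\end{equation}
so $X\cap Y$ and $X\cup Y$ are $y$-tight.
Adding $\varepsilon(\chi_{s}-\chi_{t})$ decreases $\widetilde y(X)$ only if $t\in X$ and $s\notin X$.
For $s\in T_{y}(t)$ such a set $X$ is not $y$-tight.
It therefore has positive slack, which is at least $1$ if $y$ is integral.
\end{proof}

Let $y\in B$, $X\subseteq S$, and $a\in\RR$.
Substituting $(y(s)-a)^{+}=(y(s)-a)+(a-y(s))^{+}$ for $s\in X$ gives the identity
\begin{equation}\label{gap}
 E_{a}(y)-\bigl(p(X)-a|X|\bigr)
 =\bigl(\widetilde y(X)-p(X)\bigr)+\sum_{s\in X}(a-y(s))^{+}+\sum_{s\notin X}(y(s)-a)^{+}.
\end{equation}
Every term on the right is nonnegative.
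Hence $E_{a}(y)\geq p(X)-a|X|$, and equality holds if and only if
\begin{equation}\label{slack}
 X \mbox{ is $y$-tight}\qquad\mbox{and}\qquad \{y>a\}\subseteq X\subseteq\{y\geq a\}.
\end{equation}

\begin{proposition}
\label{PRdual}
For every $a\in\RR$ we have
\begin{equation}\label{minmax}
 \min\{E_{a}(y):y\in B\}=E_{a}(x)=\max\{p(X)-a|X|:X\subseteq S\}.
\end{equation}
{\rm (1)} The sets $\{x>a\}$ and $\{x\geq a\}$ are $x$-tight.
They are the smallest and the largest maximizer in \eqref{minmax}.

\noindent
{\rm (2)} A member $y$ of $B$ is a minimizer in \eqref{minmax} if and only if
\[
 \{x>a\}\mbox{ is $y$-tight},\qquad
 \{y>a\}\subseteq\{x>a\},\qquad
 \{x\geq a\}\subseteq\{y\geq a\}.
\]
\end{proposition}
\begin{proof}
If $s\in T_{x}(t)$, then $x(s)\geq x(t)$.
Otherwise $x+\varepsilon(\chi_{s}-\chi_{t})$ would be a member of $B$ of smaller norm
for small $\varepsilon>0$.
So each of $\{x>a\}$ and $\{x\geq a\}$ is the union of the sets $T_{x}(t)$ over its elements $t$,
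and hence is $x$-tight.
Thus \eqref{slack} holds for $y=x$ with either of these two sets.
This proves \eqref{minmax} and shows that both sets are maximizers.

It follows that a pair $(y,X)$ satisfies \eqref{slack}
exactly when $y$ is a minimizer and $X$ is a maximizer.
Taking $y=x$ gives (1).
Taking $X=\{x>a\}$ and $X=\{x\geq a\}$ shows that the conditions in (2) are necessary.
They are sufficient because they imply \eqref{slack} for $X=\{x>a\}$.
\end{proof}

\subsection{The two partitions}
\label{SCpart}

Both partitions can now be read off from $x$.
Part (1) below is due to Fujishige \cite{Fuj80}.

\begin{proposition}
\label{PRpart}
\quad

\noindent{\rm (1)}
The critical values are the distinct components of $x$, and $\hat S_{i}=\{x=\lambda_{i}\}$.

\noindent{\rm (2)}
The sequence $\beta_{1},\ldots,\beta_{q}$ lists the distinct components of $\lceil x\rceil$
in decreasing order, and
$S_{j}=\{\lceil x\rceil=\beta_{j}\}$, \ $C_{j}=\{x>\beta_{j}-1\}$.
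\end{proposition}
\begin{proof}
(1) By Proposition~\ref{PRdual}(1), the largest and the smallest maximizer of
$p(X)-\lambda|X|$ differ by $\{x=\lambda\}$.

(2) Assume inductively that $C:=C_{j-1}\neq S$ equals $\{x>b\}$ for an integer $b$.
For $j=1$ any large $b$ will do.
Let $\lambda$ be the largest component of $x$ outside $C$.
The sets $C$ and $C\cup\{x=\lambda\}=\{x\geq\lambda\}$ are $x$-tight, so
\[
 p(X\cup C)-p(C)\leq\widetilde x(X)\leq\lambda|X|\qquad(X\subseteq S-C),
\]
with equality for $X=\{x=\lambda\}$.
By \eqref{betadef}, $\beta_{j}=\lceil\lambda\rceil$.
Thus $\beta_{j}$ is the largest component of $\lceil x\rceil$ outside $C$, and $\beta_{j}\leq b$.

By \eqref{Sdef}, $C_{j}$ is the smallest maximizer of $p(Z)-(\beta_{j}-1)|Z|$ among the sets $Z\supseteq C$.
The smallest maximizer among all sets is $\{x>\beta_{j}-1\}$, and it contains $C$.
Therefore $C_{j}=\{x>\beta_{j}-1\}$,
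and $S_{j}=C_{j}-C$ is the nonempty set $\{\lceil x\rceil=\beta_{j}\}$.
\end{proof}

\subsection{The dec-min elements}
\label{SCdecmin}

Let $P$ be the set of those $y\in B$ that minimize $E_{a}$ over $B$ for every \emph{integer} $a$.
By \eqref{minmax}, $x\in P$.
The inclusion $\{y>a\}\subseteq\{x>a\}$ holds for all $a\in\ZZ$ if and only if $y\leq\lceil x\rceil$.
Likewise, $\{x\geq a\}\subseteq\{y\geq a\}$ holds for all $a\in\ZZ$ if and only if $y\geq\lfloor x\rfloor$.
So Proposition~\ref{PRdual}(2) says that $P$ is the polytope
\begin{equation}\label{Pdescr}
 P=\bigl\{y\in B:\ \lfloor x\rfloor\leq y\leq\lceil x\rceil,\ \
 \{x>a\}\mbox{ is $y$-tight for all }a\in\ZZ\bigr\}.
\end{equation}

\begin{proposition}
\label{PRpoly}
The vertices of $P$ are integral, and the integral points of $P$ are exactly the dec-min elements of $\BZ$.
\end{proposition}
\begin{proof}
Suppose that $y\in P$ is not integral.
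Choose $t$ with $y(t)\notin\ZZ$ and $|T_{y}(t)|$ minimum.
Since $\widetilde y(T_{y}(t))=p(T_{y}(t))$ is an integer,
$T_{y}(t)$ contains an element $s\neq t$ with $y(s)\notin\ZZ$.
Then $T_{y}(s)\subseteq T_{y}(t)$, and equality holds by the choice of $t$.
By Lemma~\ref{LMtight}, both vectors $y\pm\varepsilon(\chi_{s}-\chi_{t})$ lie in $B$ for small $\varepsilon>0$.
They respect the integer bounds in \eqref{Pdescr}, because $y(s),y(t)\notin\ZZ$.
They keep every $y$-tight set tight, because such a set contains both or neither of $s$ and $t$.
So both lie in $P$, and $y$ is not a vertex.

Now let $z$ be an integral point of $P$; there is one, since $P$ is a nonempty polytope.
Suppose that $m\in\BZ$ is not value-equivalent to $z$,
and let $k$ be the largest value that occurs a different number of times in $m$ and in $z$.
Then
\[
 |\{m=k\}|-|\{z=k\}|=E_{k-1}(m)-E_{k-1}(z)\geq0 .
\]
The left-hand side is nonzero, so $z$ is decreasingly smaller than $m$.
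Hence $z$ is dec-min.
Moreover, every dec-min element is value-equivalent to $z$,
so it has the same total excesses as $z$ and belongs to $P$.
\end{proof}

\subsection{Proofs of the theorems}
\label{SCproofs}

\paragraph{Proof of Theorem~\ref{THpart}:}
Parts (1) and (2) follow by comparing the two parts of Proposition~\ref{PRpart}.
For an integer $\beta$, Proposition~\ref{PRdual}(1) gives
$L(\beta)=\{x>\beta\}=\{\lceil x\rceil>\beta\}$,
so part (3) follows from Proposition~\ref{PRpart}(2).
\qed

\paragraph{Proof of Theorems~\ref{THprox} and \ref{THconv}:}
By Proposition~\ref{PRpoly}, $P$ is the convex hull of the dec-min elements of $\BZ$.
It lies in the box $\lfloor x\rfloor\leq y\leq\lceil x\rceil$ by \eqref{Pdescr},
and it contains $x$.
\qed

\begin{example}\rm
We append a constant fifth component to the vectors of \cite[Example 6.1]{FM2}.
Let $B$ be the convex hull of
\[
 (2,1,1,0,1),\quad(2,1,0,1,1),\quad(1,2,1,0,1),\quad(1,2,0,1,1),\quad(2,2,0,0,1).
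\]
Then $x=(3/2,3/2,1/2,1/2,1)$ and $\lceil x\rceil=(2,2,1,1,1)$.
The principal partition consists of $\{s_{1},s_{2}\}$, $\{s_{5}\}$, $\{s_{3},s_{4}\}$,
and the canonical partition merges the last two sets.
All five vectors satisfy the bounds in \eqref{Pdescr}.
The set $\{x>1\}=\{s_{1},s_{2}\}$ has $p$-value $3$ and is tight for the first four vectors only.
These four are the dec-min elements, and $x$ is their average.
\finbox
\end{example}

\section{Min-max formulas and structure of optimal solutions}
\label{SCconseq}

In this section we apply Propositions~\ref{PRdual} and \ref{PRpoly}
to results that were proved constructively in \cite{FM1},
or with the help of discrete convex analysis in \cite{FM2}.

\subsection{Total excess and 1-tightening steps}

A {\bf 1-tightening step} for $m\in\BZ$ is a move to a vector
$m+\chi_{s}-\chi_{t}\in\BZ$ with $m(t)\geq m(s)+2$.

\begin{theorem}[{\cite[Theorems 3.1 and 4.7]{FM2}}]
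For every integer $a$,
\[
 \min\{E_{a}(m):m\in\BZ\}=\max\{p(X)-a|X|:X\subseteq S\}.
\]
For $m\in\BZ$ the following are equivalent:
{\rm (A)} $m$ is dec-min;
{\rm (B)} $m$ attains this minimum for all $a\in\ZZ$;
{\rm (C)} $m$ admits no 1-tightening step.
\end{theorem}
\begin{proof}
The formula and the equivalence of (A) and (B) follow from \eqref{minmax} and Proposition~\ref{PRpoly}.
A 1-tightening step produces a decreasingly smaller vector, so (A) implies (C).
Assume (C), fix $a\in\ZZ$, and let $X$ be the union of the sets $T_{m}(t)$ with $m(t)>a$.
For such a $t$ and $s\in T_{m}(t)$, Lemma~\ref{LMtight} and (C) give $m(s)\geq m(t)-1\geq a$.
Hence $(m,X)$ satisfies \eqref{slack}, which proves (B).
\end{proof}

\begin{remark}\rm
For a dec-min element $m$ we have $E_{a}(m)=E_{a}(x)$ for all $a\in\ZZ$.
Taking second differences in $a$ gives
\[
 |\{m=k\}|=\sum_{s\in S}\bigl(1-|x(s)-k|\bigr)^{+}\qquad(k\in\ZZ).
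\]
This solves, in terms of $x$, the recurrence for these multiplicities in \cite[Section 4.7]{FM2}.
\finbox
\end{remark}

\subsection{Square-sum minimization}

A vector $\pi\in\ZZ^{S}$ with smallest component $\ell$ can be written as
$\pi=\ell\chi_{S}+\sum_{k>\ell}\chi_{\{\pi\geq k\}}$, where $k$ runs over integers.
The linear (Lov\'asz) extension of $p$ takes the value
$\hat p(\pi)=\ell\,p(S)+\sum_{k>\ell}p(\{\pi\geq k\})$ at $\pi$.

\begin{theorem}[{\cite{FM1}; see \cite[(4.1), Proposition 5.1]{FM2}}]
We have
\[
 \min\Bigl\{\sum_{s\in S}m(s)^{2}:m\in\BZ\Bigr\}
 =\max\Bigl\{\hat p(\pi)-\sum_{s\in S}
 \Bigl\lfloor\frac{\pi(s)}{2}\Bigr\rfloor\Bigl\lceil\frac{\pi(s)}{2}\Bigr\rceil:\pi\in\ZZ^{S}\Bigr\}.
\]
The minimizers are the dec-min elements,
and the smallest maximizer is $\pi^{*}=2\lceil x\rceil-\chi_{S}$.
\end{theorem}
\begin{proof}
For $m\in\BZ$ and $\pi\in\ZZ^{S}$, the first objective exceeds the second by
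\[
 \sum_{k>\ell}\bigl(\widetilde m(\{\pi\geq k\})-p(\{\pi\geq k\})\bigr)
 +\sum_{s\in S}\bigl(m(s)-\lfloor\pi(s)/2\rfloor\bigr)\bigl(m(s)-\lceil\pi(s)/2\rceil\bigr).
\]
All terms are nonnegative.
They all vanish if and only if every set $\{\pi\geq k\}$ is $m$-tight
and $|\pi(s)-2m(s)|\leq1$ for all $s$.
For $\pi=\pi^{*}$ this means that every set $\{x>a\}$ with $a\in\ZZ$ is $m$-tight
and $\lceil x\rceil-\chi_{S}\leq m\leq\lceil x\rceil$.
This is condition \eqref{slack} for $y=m$, $X=\{x>a\}$, and all $a\in\ZZ$,
so it holds exactly when $m\in P$.
By Proposition~\ref{PRpoly}, the formula holds, $\pi^{*}$ is a maximizer,
and the minimizers are the dec-min elements.

Let $\pi$ be any maximizer and $s\in S$.
By Theorem~\ref{THconv}, some dec-min element $m$ has $m(s)\geq x(s)$.
Then $\pi(s)\geq2m(s)-1\geq2\lceil x(s)\rceil-1=\pi^{*}(s)$.
\end{proof}

\subsection{Matroid of the dec-min elements}

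\begin{theorem}[{\cite{FM1}; cf.~\cite[Theorem 5.3]{FM2}}]
There is a matroid on $S$ such that the dec-min elements of $\BZ$
are the vectors $\lceil x\rceil-\chi_{S}+\chi_{K}$ with $K$ a basis.
\end{theorem}
\begin{proof}
By Theorem~\ref{THprox}, each dec-min element has this form for some set $K$.
We verify the basis exchange axiom.
Let $m$ and $m'$ be dec-min, and let $t\in S_{j}$ satisfy $m(t)>m'(t)$.
By \eqref{Pdescr} and Proposition~\ref{PRpart}(2), $C_{j-1}$ and $C_{j}$ are tight for both vectors.
So $U=T_{m}(t)-C_{j-1}$ satisfies $t\in U\subseteq S_{j}$ and
\[
 \widetilde m(U)=p(T_{m}(t)\cup C_{j-1})-p(C_{j-1})\leq\widetilde{m'}(U).
\]
Hence some $s\in U$ has $m(s)<m'(s)$.
Then $m(t)=\beta_{j}$ and $m(s)=\beta_{j}-1$.
The vector $m+\chi_{s}-\chi_{t}$ lies in $\BZ$ by Lemma~\ref{LMtight}
and is value-equivalent to $m$, so it is dec-min.
\end{proof}

\appendix

\section{Survey of related papers}
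\label{SCsurvey}

This appendix identifies the sources of the devices used above,
and describes the other proofs known to us.

\subsubsection*{Edmonds (1970) \cite{Edm70}}
Lemma~\ref{LMtight} belongs to the basic theory of polymatroids begun in this paper.
So do the equality of the minimum and the maximum in \eqref{minmax}
and the integrality of a base-polyhedron cut by an integral box.
The two-element perturbation in Proposition~\ref{PRpoly} is a standard way to prove such integrality.
It is also the basic step of pipage rounding \cite{CCPV11}.

\subsubsection*{Veinott (1971) \cite{Vei71}, Groenevelt (1991) \cite{Gro91}}
These papers obtain integral minimizers of separable convex functions,
on flows and on polymatroids respectively,
by rounding a minimizer of a piecewise-linear extension
(see \cite[Proposition 6.8]{FM2}).
The integrality step in Section~\ref{SCdecmin} follows this idea.
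Rounding alone locates \emph{some} optimal integral solution.
Theorem~\ref{THprox} concerns \emph{all} of them,
and this is what the equality conditions in Proposition~\ref{PRdual}(2) supply.

\subsubsection*{Fujishige (1980, 2005) \cite{Fuj80,Fuj05}}
Propositions~\ref{PRdual}(1) and \ref{PRpart}(1),
and the local argument showing that the level sets of $x$ are tight,
are Fujishige's.
Bach \cite[Chapter 8]{Bach13} presents this thresholding property through convex duality.
We have included its proof, which takes a few lines.

\subsubsection*{Frank--Murota (2018--2023) \cite{FM1,FM2,FMA,FMRZ}}
The theorems of Sections~\ref{SCmain} and \ref{SCconseq} are theirs.
They also showed that the dec-min elements are the integral points of a face of $B$ in a unit box,
and that these are the simultaneous minimizers of the total excesses.
The latter is a classical test for majorization \cite{MOA11}.
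In \cite{FM2} this test is not used for the comparison with the continuous case,
which proceeds as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item
Theorem~\ref{THpart} is reached through a monotonicity lemma for the maximizers of $p(X)-\lambda|X|$
and two propositions on the recursion \eqref{betadef}--\eqref{Sdef}.
\item
The upper bound in Theorem~\ref{THprox} uses Theorem~\ref{THpart}, Fujishige's theorem,
and the theorem of \cite{FM1} that dec-min elements are near-uniform on the canonical partition.
The lower bound uses, in addition, the equivalence of decreasing minimality and increasing maximality.
\item
Theorem~\ref{THconv} uses the description of the convex hull of the dec-min elements from \cite{FM1}.
\end{itemize}
The paper \cite{FMRZ} likewise derives proximity from the relation between the partitions.
Section~\ref{SCmain} assumes none of these results.
Its proof of Theorems~\ref{THprox} and \ref{THconv} does not involve either partition,
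and it gives both bounds of Theorem~\ref{THprox} at once.

\subsubsection*{Kawase--Nishimura--Sumita (2023) \cite{KNS23}}
This paper extends the proximity theorem to the Minkowski sum of an integral base-polyhedron
and the set of integral points of another one.
It does so by a detailed analysis of an exchange graph.
We do not treat this more general setting.

\subsubsection*{Murota--Tamura (2025) \cite{MT25}}
This paper gives two proofs that the dec-min elements of an integrally convex set
are the integral points of a face in a unit cube.
One uses Fenchel-type duality with a rapidly increasing function,
and the other uses a counting argument and Farkas' lemma.
The first also finds the face and the cube from the optimality conditions for a dual solution.
Their theorem does not relate the cube to the minimum norm point,
which is the content of Theorem~\ref{THprox}.

\end{document}
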